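\documentclass[12pt]{amsart}
\usepackage{mathptmx,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\asym}{\mathrel{\dot\sim}}
\newcommand{\asymless}{\mathrel{\dot\preceq}}

\begin{document}

\title{Intersection growth in free groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biringer, Bou-Rabee, Kassabov and Matucci determined the intersection growth of a nonabelian free group with respect to all subgroups, maximal subgroups and maximal normal subgroups. We give a short proof of their theorem. The lower bounds are elementary, and the classification of finite simple groups enters only through a crude count of the simple groups of bounded order.
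\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group has only finitely many subgroups of index at most $n$, so their intersection again has finite index. This index, as a function of $n$, is the \emph{intersection growth} of the group. It was introduced by Biringer, Bou-Rabee, Kassabov and Matucci \cite{BBKM} as a way of measuring residual finiteness, and was studied further in \cite{KM}. The main theorem of \cite{BBKM} gives the growth rate of this function, and of two variants, for free groups.

The proof in \cite{BBKM} estimates the contribution of each family of finite simple groups and then sums over the families. It uses the theorem that a random pair of elements generates a large finite simple group with probability close to $1$ \cite{Dixon,KL,LS}, a table of outer automorphism groups, and weighted sums over prime powers evaluated by the prime number theorem.

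In this note we prove the full theorem without these ingredients. We also do without the earlier special cases of the random generation theorem, due to Hall \cite{Hall} for $\PSL_2(p)$ and Dixon \cite{Dixon} for alternating groups, and without Dickson's list of the subgroups of $\PSL_2(p)$. The generating pairs that we need are written down explicitly.

\section{Definitions and statement of the main result}

For a finitely generated group $\Gamma$, write $i_\Gamma(n)$ for the index in $\Gamma$ of $\bigcap_{[\Gamma:\Delta]\le n}\Delta$. Letting $\Delta$ range only over maximal subgroups, or only over normal subgroups with simple quotient, gives the functions $i^{\max}_\Gamma(n)$ and $i^{\max\lhd}_\Gamma(n)$. As in \cite{BBKM}, the notation $f\asymless g$ means that $f(n)\le Ag(Bn)$ for some constants $A,B$ and all $n$, and $f\asym g$ means that $f\asymless g\asymless f$. For positive functions it is enough to check such an inequality for large $n$.

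\begin{thm}[\cite{BBKM}]\label{main}
If $\FF^k$ is free of rank $k\ge2$, then
$$
i^{\max\lhd}_{\FF^k}(n)\asym e^{n^{k-2/3}}
\qquad\text{and}\qquad
i^{\max}_{\FF^k}(n)\asym i_{\FF^k}(n)\asym e^{n^n}.
$$
\end{thm}

The exponent in the first estimate will arise as the product
$$
\frac{n^{1/3}}{\log n}\cdot n^{k-1}\cdot\log n .
$$
Up to constants, the first factor counts the nonabelian simple groups of order at most $n$, the second bounds the number of ways in which each is a quotient of $\FF^k$, and the third bounds the logarithm of its order. The groups $\PSL_2(p)$ with $p$ comparable to $n^{1/3}$ attain all three bounds at once.

\subsection*{Sources}
We take from \cite{BBKM} the choice of $\PSL_2(p)$ and of the alternating groups as the quotients giving the lower bounds, the reduction to counting surjections, and the easy upper bound for $i_{\FF^k}$. The facts in Section \ref{basics} go back to Hall \cite{Hall}. The double coset count in Lemma \ref{generation} is a variant of one due to Helfgott \cite[Lemma 4.7]{Helfgott}, who used it to study the growth of subsets of $\SL_2(p)$. Isolating a short cycle by taking a power of a permutation, as in Proposition \ref{alternating}, is a classical device, used for instance in \cite{Dixon}. All of these arguments are given in full below.

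Beyond textbook algebra, we quote only the list of finite simple groups with their orders, in Lemma \ref{count}, and the two elementary estimates in the appendix.

\section{Notation and basic properties of simple quotients}\label{basics}

Fix $k\ge2$ and put $F=\FF^k$. The letter $p$ always denotes a prime, and $S$ a nonabelian finite simple group, taken up to isomorphism. We write $f\ll g$ or $g\gg f$ if $f\le Cg$ for all large values of the variable, where $C>0$ depends at most on $k$.

Let $d(S)$ be the number of normal subgroups $N$ of $F$ with $F/N\cong S$. Two surjections $F\to S$ have the same kernel exactly when they differ by an automorphism of $S$, which is then unique. As $S$ has $|S|$ inner automorphisms,
\begin{equation}\label{kernels}
d(S)=\frac{\#\{\text{generating $k$-tuples of } S\}}{|\Aut(S)|}\le |S|^{k-1}.
\end{equation}

\begin{lem}\label{independent}
If $N_1,\dots,N_r$ are distinct normal subgroups of $F$ with nonabelian finite simple quotients, then $[F:\bigcap_j N_j]=\prod_j[F:N_j]$.
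\end{lem}

\begin{proof}
Let $S=F/N_r$. For $j<r$, the maximal normal subgroup $N_j$ is not contained in $N_r$, so it maps onto $S$. If two normal subgroups $M,M'$ of $F$ map onto $S$, then so does $M\cap M'$, since it contains $[M,M']$ and $[S,S]=S$. Hence $K=\bigcap_{j<r}N_j$ maps onto $S$. This says that $[K:K\cap N_r]=|S|$, and the lemma follows by induction.
\end{proof}

\section{Intersection growth of free groups}

We first bound $d(S)$ from below for alternating groups and for $\PSL_2(p)$, then count the simple groups, and finally assemble the theorem.

Since the relation $\asym$ lets us rescale $n$, a very small proportion of the generating pairs of an alternating group will be enough.

\begin{pro}\label{alternating}
If $m\ge11$ and $m\equiv5\pmod 6$, then $d(\Alt(m))\ge(m-5)!$.
\end{pro}

\begin{proof}
The even permutations $\sigma=(1\,2\,\cdots\,m)$ and $c=(1\,2\,3)$ generate $\Alt(m)$, since conjugating $c$ by powers of $\sigma$ gives every cycle $(j,\,j+1,\,j+2)$. Let $z$ be any of the $(m-5)!$ cycles of length $m-4$ on $\{5,\dots,m\}$. As $m-4\equiv1\pmod 6$, the cycle $z$ is even and $(cz)^{m-4}=c$. So the $k$-tuple $(\sigma,cz,1,\dots,1)$ generates $\Alt(m)$.

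An automorphism carrying one such tuple to another fixes both $\sigma$ and $c$, and is therefore trivial. Thus the corresponding surjections from $F$ have distinct kernels.
\end{proof}

For $\PSL_2(p)$ we need a positive proportion of all pairs, and the next lemma supplies them. Write $D(t)=\diag(t,t^{-1})$ for $t\in\F_p^\times$.

\begin{lem}\label{generation}
Let $p$ be sufficiently large. If $t\in\F_p^\times$ has order $m\ge p^{3/4}$ and $b\in\SL_2(p)$ has no zero entry, then $D(t)$ and $b$ generate $\SL_2(p)$.
\end{lem}

\begin{proof}
Put $A=\langle D(t)\rangle$ and $H=\langle A,b\rangle$. For $g\in \SL_2(p)$, let $f(g)=g_{12}g_{21}$. The formula
$$
D(r)\,g\,D(s)=\begin{pmatrix} rs\,g_{11}& rs^{-1}g_{12}\\ r^{-1}s\,g_{21}& (rs)^{-1}g_{22}\end{pmatrix}
$$
shows that $f$ is constant on $AgA$. If $f(g)\ne0,-1$, then $g$ has no zero entry. In that case the top row above determines $(r,s)$ up to a common sign, so $|AgA|\ge m^2/2$.

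Now $H$ contains $bD(s)b$ for all $s\in\langle t\rangle$, and multiplying out gives
$$
f\bigl(bD(s)b\bigr)=b_{12}b_{21}\,(b_{11}s+b_{22}s^{-1})^2 .
$$
Setting this equal to a constant gives an equation of degree four in $s$. So $f$ takes at least $m/4$ values on $H$, and
$$
|H|\ \ge\ \Bigl(\frac m4-2\Bigr)\frac{m^2}{2}\ >\ p^2
$$
for large $p$, because $m^3\ge p^{9/4}$.

Since $|\SL_2(p)|=p^3-p$, the subgroup $H$ has fewer than $p$ cosets. Every element of order $p$ must act trivially on them, and so lies in $H$. In particular $H$ contains the elementary matrices, which generate $\SL_2(p)$.
\end{proof}

\begin{pro}\label{psl}
If $S=\PSL_2(p)$ and $p$ is sufficiently large, then $d(S)\ge\frac16|S|^{k-1}$.
\end{pro}

\begin{proof}
For each divisor $m$ of $p-1$, at most $m$ elements of $\F_p^\times$ have order $m$. By Fact \ref{divisors}, all but $o(p)$ elements $t$ therefore have order at least $p^{3/4}$. For such $t$, the centralizer of $D(t)$ in $\SL_2(p)$ is the diagonal subgroup, so $D(t)$ has $p(p+1)$ conjugates. The only diagonal ones are $D(t^{\pm1})$. These conjugacy classes thus contain $(\frac12-o(1))p^3$ elements in total.

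There are $(p-1)^2(p-2)$ matrices in $\SL_2(p)$ with no zero entry. By Lemma \ref{generation} and conjugation, each of the elements just counted is the first member of at least that many generating pairs. Hence, for large $p$, at least a third of all pairs generate $\SL_2(p)$, and so at least a third of all $k$-tuples generate $S$. The claim now follows from \eqref{kernels} and the standard bound $|\Aut(S)|\le p(p^2-1)=2|S|$.\footnote{Here is a proof. The group $S$ is generated by $u=\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $w=\pm\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and $u,w,uw$ have orders $p,2,3$. Let $u',w'$ be the images of $u,w$ under an automorphism. There are $p^2-1$ elements of order $p$, and once $u'$ is chosen we can fix a basis of $\F_p^2$ in which it has the matrix of $u$. Elements of order $2$ and $3$ have traces $0$ and $\pm1$, respectively. Applied to $w'$ and $u'w'$, this forces $w'=\pm\left(\begin{smallmatrix}x&-1-x^2\\1&-x\end{smallmatrix}\right)$ with $x\in\F_p$, which leaves at most $p$ choices.}
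\end{proof}

The following count is all that we need to know about the remaining simple groups.

\begin{lem}\label{count}
The number of nonabelian simple groups of order at most $n$ is $\ll n^{1/3}/\log n$.
\end{lem}

\begin{proof}
By the classification, all but finitely many nonabelian finite simple groups are alternating or lie in one of sixteen families of Lie type. Within its family, a group $S$ of Lie type is determined by the rank $r$ of its untwisted root system and a prime power $q=p^s$. The order formulas (see \cite{Atlas}) give $|S|\ge q^r$ in all cases, and $|S|\ge q^4$ unless $S=\PSL_2(q)$.\footnote{The order is always divisible by $q^r$, and it is divisible by $q^4$ outside the types $A_1$, $A_2$, ${}^2A_2$, ${}^2B_2$, ${}^2G_2$. In types $A_2$ and ${}^2A_2$ it is at least $q^3(q^2-1)(q^3-1)/3$. In the last two types it is $q^2(q^2+1)(q-1)$ and $q^3(q^3+1)(q-1)$.} Moreover, if $s\ge2$ then $|\PSL_2(q)|\ge q^2\ge p^4$.

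So apart from the groups $\PSL_2(p)$, a group of Lie type of order at most $n$ has $p\le n^{1/4}$ and $r,s\le\log_2n$. There are $\ll n^{1/4}(\log n)^2$ of these, and $\ll\log n$ alternating groups of order at most $n$. Finally, $|\PSL_2(p)|\le n$ forces $p\le2n^{1/3}$, which by Fact \ref{chebyshev} allows $\ll n^{1/3}/\log n$ primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with $i_F$ and $i_F^{\max}$. By acting on cosets, we see that every subgroup of index at most $n$ contains the kernel of one of the $(n!)^k$ homomorphisms $F\to\Sym(n)$. So, with $N=(k+1)n$,
$$
\log i_F^{\max}(n)\le\log i_F(n)\le (n!)^k\log n!\le n^{(k+1)n}\le N^N .
$$
Conversely, given $n\ge10$, choose $m\equiv5\pmod6$ with $3n-5\le m\le3n$. The kernel of a surjection $F\to\Alt(m)$ is the intersection of the preimages of the point stabilizers, and these are maximal subgroups of index $m$. By Lemma \ref{independent} and Proposition \ref{alternating},
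$$
\log i_F^{\max}(3n)\ge d(\Alt(m))\log|\Alt(m)|\ge(m-5)!\ge(2n)!\ge n^n .
$$
Hence $i_F^{\max}(n)\asym i_F(n)\asym e^{n^n}$.

We turn to $i_F^{\max\lhd}$. The normal subgroups of index $p$ all contain the kernel of the natural map $F\to(\Z/p\Z)^k$, and the index of an intersection is at most the product of the indices. So by \eqref{kernels}, Lemma \ref{count} and Fact \ref{chebyshev},
\begin{align*}
\log i_F^{\max\lhd}(n)&\le\sum_{p\le n}k\log p+\sum_{|S|\le n}d(S)\log|S|\\
&\ll n+\frac{n^{1/3}}{\log n}\cdot n^{k-1}\cdot\log n\ \ll\ n^{k-2/3},
\end{align*}
where the last step uses $k\ge2$.

For the lower bound, Fact \ref{chebyshev} provides $\gg n^{1/3}/\log n$ primes $p$ with $\epsilon n^{1/3}<p\le n^{1/3}$. For each of them, $(\epsilon/2)^3n\le|\PSL_2(p)|\le n$. Applying Lemma \ref{independent}, and then Proposition \ref{psl} to these groups alone, we obtain
$$
\log i_F^{\max\lhd}(n)\ge\sum_{|S|\le n}d(S)\log|S|\gg\frac{n^{1/3}}{\log n}\cdot n^{k-1}\cdot\log n=n^{k-2/3}.
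$$
A constant factor in front of $n^{k-2/3}$ is absorbed by rescaling $n$, so $i_F^{\max\lhd}(n)\asym e^{n^{k-2/3}}$.
\end{proof}

\begin{rem}
The classification was used only in the upper bound for $i_F^{\max\lhd}$. Some count of simple groups is unavoidable there: for $k=2$, that bound itself implies that there are $\ll n^{4/3}$ two-generator simple groups of order at most $n$. We know of no proof of this consequence that avoids the classification.
\end{rem}

\appendix
\section{Facts about primes and divisors}

Both of the following estimates are elementary. As usual, $\pi(x)$ counts the primes up to $x$.

\begin{fact}[Chebyshev; {\cite[Theorem 7]{HW}}]\label{chebyshev}
There are constants $c,C>0$ such that
$$
c\,\frac{x}{\log x}\le\pi(x)\le C\,\frac{x}{\log x}\qquad\text{for all } x\ge2 .
$$
In particular, with $\epsilon=c/(4C)$, we have $\pi(x)-\pi(\epsilon x)\ge cx/(2\log x)$ for large $x$.
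\end{fact}

\begin{fact}[{\cite[Theorem 315]{HW}}]\label{divisors}
For each fixed $\delta>0$, the number of divisors of $n$ is $O(n^\delta)$. In particular, it is $o(n^{1/4})$.
\end{fact}

\end{document}
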